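\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\DU}{\mathcal{DU}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ar}{\mathcal{A}}

\title{Bijections between Euler, Genocchi and Bernoulli families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangent number $E_{2n-1}$ counts down-up permutations, and the Genocchi number $G_{2n}$ counts the alternating pistols of Dumont and Viennot. Each of the two sequences is computed by a triangle of Seidel and has many combinatorial models. We construct what appears to be the first bijection between the two kinds of models that explains the classical relation $nE_{2n-1}=2^{2n-2}G_{2n}$. It is an insertion algorithm based on the symmetric chains of the Boolean lattice, and it relates the two triangles entry by entry. A second bijection explains the relation between tangent and Bernoulli numbers. We also prove an observation of Arnold and two conjectures of Ramassamy on the powers of $2$ in Entringer's triangle.
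\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Euler numbers} $E_n$ and the \emph{Genocchi numbers} $G_{2n}$ are the coefficients of the series
\begin{align*}
\sum_{n\ge0}E_n\frac{x^n}{n!}&=\tan x+\sec x,\\
\sum_{n\ge1}G_{2n}\frac{x^{2n}}{(2n)!}&=x\tan\frac x2
=\frac{x^2}{2!}+\frac{x^4}{4!}+3\frac{x^6}{6!}+17\frac{x^8}{8!}+155\frac{x^{10}}{10!}+\cdots.
\end{align*}
They are tied to each other and to the Bernoulli numbers $B_{2n}$ by the classical relations
\begin{align}
nE_{2n-1}&=2^{2n-2}G_{2n},\label{eq:EG}\\
2nE_{2n-1}&=4^n(4^n-1)|B_{2n}|.\label{eq:EB}
\end{align}

Write $\DU_n$ for the set of permutations $\rho$ of $[n]=\{1,\dots,n\}$ that are \emph{down-up}, meaning that $\rho_1>\rho_2<\rho_3>\cdots$. By a theorem of Andr\'e \cite{And79}, it has $E_n$ elements. Entringer \cite{Ent66} showed that the numbers $E_{n,k}$ of those with $\rho_1=k$ satisfy
\begin{equation}\label{eq:ent}
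E_{1,1}=1,\qquad E_{n,1}=0\quad(n\ge2),\qquad E_{n,k}=E_{n,k-1}+E_{n-1,n+1-k},
\end{equation}
and so form the triangle by which Seidel \cite{Sei77} computed the Euler numbers. Gelineau, Shin and Zeng \cite{GSZ11} call a family of sets with these cardinalities an \emph{Entringer family}, and they connect twelve such families by bijections; see also \cite{SZ20}.

The same memoir of Seidel contains a second triangle, which computes the Genocchi numbers. It too can be described with down-up permutations. A \emph{marked down-up permutation} of order $N$ is a permutation $\pi=\pi_0\pi_1\dots\pi_N$ of $\{0,1,\dots,N\}$ such that $\pi_1>\pi_2<\pi_3>\cdots$, with no condition on $\pi_0$. They form a set $\M_N$ with $(N+1)E_N$ elements. We say that $\sigma\in\M_N$ is \emph{low} if each letter $\sigma_i$ with $i\ge1$ is smaller than more than half of the letters to its left, and we write $\Low_N$ for the set of low permutations. For example,
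\[
\Low_1=\{10\},\qquad \Low_3=\{3201\},\qquad \Low_5=\{542301,\ 541302,\ 540312\}.
\]
For $0\le j<N/2$, let $g_{N,j}$ be the number of $\sigma\in\Low_N$ with $\sigma_N=j$. Then $g_{1,0}=1$ and, for $N\ge2$,
\begin{equation}\label{eq:seidel}
g_{N,j}=\sum_{i\ge j}g_{N-1,i}\quad(N\text{ even}),\qquad
g_{N,j}=\sum_{i<j}g_{N-1,i}\quad(N\text{ odd}).
\end{equation}
This is Seidel's second triangle, shown in Table~\ref{tab:g}. Low permutations are a simple recoding of the \emph{alternating pistols} of Dumont and Viennot \cite{DV80} (see Subsection~\ref{s:code}), whose result takes the following form.

\begin{table}[ht]
\begin{tabular}{c|cccc}
$N\setminus j$&0&1&2&3\\ \hline
1&1\\
2&1\\
3&0&1\\
4&1&1\\
5&0&1&2\\
6&3&3&2\\
7&0&3&6&8\\
8&17&17&14&8
\end{tabular}
\medskip
\caption{Seidel's triangle $(g_{N,j})$ for the Genocchi numbers}\label{tab:g}
\end{table}

\begin{thm}[Seidel, Dumont--Viennot]\label{thm:DV}
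The set $\Low_{2n-1}$ has $G_{2n}$ elements.
\end{thm}

Both sides of \eqref{eq:EG} have had combinatorial models since the work of Dumont \cite{Dum74} in 1974. Viennot's survey \cite{Vie82} develops the two theories side by side, and further Genocchi families have been studied since; see for instance \cite{ES00,ZZ06,YFFL25}. However, the proofs that these families are counted by $nE_{2n-1}/2^{2n-2}$ pass through generating functions or alternating sums, and to our knowledge no bijection for \eqref{eq:EG} has been found. The difficulty is already visible in the power of $2$. Exchanging subtrees in an increasing binary tree, as in the action of Foata and Strehl \cite{FS74}, explains only a factor $2^{n-1}$ of $E_{2n-1}$. The closest earlier result is that of Han and Liu \cite{HL18}, who proved combinatorially that $2^{2n-2}$ divides $nE_{2n-1}$ with an odd quotient. Their argument first multiplies by products of odd hook lengths, and it does not produce a set counted by the quotient.

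Our main purpose is to supply the missing bijection.

\begin{thm}\label{thm:main}
For every $n\ge1$ there is an explicit bijection
\[
\Theta:\ [n]\times\DU_{2n-1}\longrightarrow\Low_{2n-1}\times\{0,1\}^{2n-2}.
\]
Both $\Theta$ and its inverse can be computed with $O(n^2)$ elementary operations.
\end{thm}

The construction uses neither Theorem~\ref{thm:DV} nor any cancellation of signed sets. It comes from a correspondence between the two whole triangles, which we now state.

For a binary word $u$, let $|u|$ be its length and $|u|_x$ the number of its letters equal to $x$. For $w\in\{0,1\}^N$ and $0\le j<N/2$, put
\[
\tau(j,w)=\max\bigl\{\,|u| : u\text{ is a prefix of }w,\ |u|_1\le j,\ |u|_0\le N-j\,\bigr\}.
\]
If $N$ is even, we say that $w$ is \emph{admissible for $j$} when every prefix $u$ of $w$ satisfies $|u|_0-|u|_1<N-2j$. If $N$ is odd, every word is admissible. One may picture a pack of cards numbered $0,\dots,N$ from the top, in which each letter $1$ deals the top card and each letter $0$ deals the bottom card. Then $\tau(j,w)$ is the number of cards dealt before card $j$. For even $N$, admissibility means that card $j$ is never exactly in the middle of the remaining pack.

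Let $\Pa_N$ be the set of pairs $(\sigma,w)\in\Low_N\times\{0,1\}^N$ such that $w$ is admissible for $\sigma_N$.

\begin{thm}\label{thm:phi}
For every $N\ge1$ there is an explicit bijection $\Phi_N:\M_N\to\Pa_N$ such that
\[
\Phi_N(\pi)=(\sigma,w)\quad\Longrightarrow\quad\pi_N=\tau(\sigma_N,w).
\]
Moreover, $\Phi_N(\sigma)=(\sigma,11\dots1)$ whenever $\sigma$ is low.
\end{thm}

Let $E'_{N,k}$ be the number of elements of $\DU_N$ that end with $k$. By reversal, followed by complementation when $N$ is even, it equals $E_{N,k}$ for odd $N$ and $E_{N,N+1-k}$ for even $N$.

\begin{cor}\label{cor:tri}
For $N\ge1$ and $0\le b\le N$, Seidel's two triangles are related by
\begin{equation}\label{eq:tri}
bE'_{N,b}+(N-b)E'_{N,b+1}
=2^{N-b-1}\sum_{0\le j<N/2}\left[\binom bj-(-1)^N\binom b{N-j}\right]g_{N,j}.
\end{equation}
\end{cor}

The case $N=2n$, $b=0$ is \eqref{eq:EG}. The case $N=b=2n+1$ is its companion for the secant numbers, $(2n+1)E_{2n}=\sum_j\binom{2n+1}{j}g_{2n+1,j}$.

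Our second purpose is to explain \eqref{eq:EB}. For this we model the Bernoulli numbers by tableaux in a strip of width three, of the kind enumerated by Baryshnikov and Romik \cite{BR10}. Lastly, we determine the power of $2$ that divides each diagonal of Entringer's triangle. This proves an observation of Arnold \cite{Arn91} and Conjectures~2 and~3 of Ramassamy \cite{Ram17}.

Section~\ref{s:prelim} collects what we need about codes and binary words. In Section~\ref{s:phi} we define the insertion rule and prove Theorem~\ref{thm:phi}, Corollary~\ref{cor:tri} and Theorem~\ref{thm:main}. Section~\ref{s:bern} treats the Bernoulli numbers, and Section~\ref{s:arnold} treats Arnold's sequence.

\section{Codes of permutations and chains of binary words}\label{s:prelim}

\subsection{The code of a marked down-up permutation}\label{s:code}

The \emph{code} of a permutation $\pi_0\dots\pi_N$ of $\{0,\dots,N\}$ is the sequence
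\[
c_i=\#\{h: 0\le h<i,\ \pi_h<\pi_i\}\qquad(1\le i\le N).
\]
As is well known, this is a bijection onto the sequences with $0\le c_i\le i$. We have $c_N=\pi_N$, and $\pi_i>\pi_{i+1}$ if and only if $c_i\ge c_{i+1}$. We may therefore identify $\M_N$ with the set of sequences such that
\[
c_1\ge c_2<c_3\ge c_4<\cdots,\qquad 0\le c_i\le i,
\]
and $\Low_N$ with the subset in which $2c_i<i$ for all $i$. The recurrence \eqref{eq:seidel} is now clear.

For a low permutation, put $p(k-1)=\lceil k/2\rceil-c_k$ for $2\le k\le N$. The conditions on the code become
\[
1\le p(2i-1)\le i,\qquad 1\le p(2i)\le i,\qquad p(1)\ge p(2)\le p(3)\ge\cdots,
\]
which define the alternating pistols on $[N-1]$ of \cite{DV80}.

\subsection{Sliding along symmetric chains}

We recall the symmetric chain decomposition of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK51}, in the form given by Greene and Kleitman \cite{GK76}. In a binary word $u$, read each $1$ as a left bracket and each $0$ as a right bracket, and match brackets in the usual way. Let $\pr(u)$ be the number of matched pairs. The unmatched letters are called \emph{free}, and $\fr_x(u)$ denotes the number of free letters equal to $x$. Every free $0$ precedes every free $1$. A letter $0$ is free exactly when it brings the excess of $0$'s over $1$'s to a new positive maximum. Hence
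\begin{equation}\label{eq:free}
|u|_x=\pr(u)+\fr_x(u),\qquad
\fr_0(u)=\max\{|y|_0-|y|_1 : y\text{ is a prefix of }u\},
\end{equation}
where the empty prefix is allowed.

If the free letters are replaced by any word of the form $0\dots01\dots1$, the matched pairs do not change. The words obtained in this way form the \emph{chain} of $u$, and the chains partition $\{0,1\}^\ell$. In a chain with $k$ pairs, $\fr_x$ takes each of the values $0,1,\dots,\ell-2k$ exactly once.

\begin{lem}\label{lem:slide}
Let $x\in\{0,1\}$, and let $\ell\ge0$, $d\ge1$ and $s$ be integers with $2s\le\ell+d$. Put
\[
W=\{u\in\{0,1\}^\ell: s-d<|u|_x\le s\},\qquad
V=\{u\in\{0,1\}^\ell: |u|_x\le s,\ \fr_x(u)<d\}.
\]
Moving $u$ in its chain so that $\fr_x$ decreases by $t=\max(0,\,s-d+1-\pr(u))$ defines a bijection from $W$ to $V$.
\end{lem}

\begin{proof}
Fix a chain with $k$ pairs and index its words by $f=\fr_x$, so that $|u|_x=k+f$.

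If $k>s-d$, then $t=0$. The condition $|u|_x>s-d$ always holds, and $|u|_x\le s$ implies $f\le s-k<d$. So $W$ and $V$ meet the chain in the same set.

If $k\le s-d$, then $s+k\le2s-d\le\ell$, so that $s-k\le\ell-2k$. Thus all the indices $0,\dots,s-k$ occur in the chain, and $s-k=t+d-1$. The words of $W$ have indices $t,\dots,t+d-1$, and those of $V$ have indices $0,\dots,d-1$.
\end{proof}

\subsection{The statistic $\tau$}

\begin{lem}\label{lem:tau}
Let $w\in\{0,1\}^N$ and $0\le j<N/2$.
\begin{itemize}
\item[(i)] For $b<N$, we have $\tau(j,w)=b$ if and only if either $w=y1v$ with $|y|=b$ and $|y|_1=j$, or $w=y0v$ with $|y|=b$ and $|y|_0=N-j$. We have $\tau(j,w)=N$ if and only if $|w|_1=j$.
\item[(ii)] Let $N$ be even, and let $u$ be a prefix of $w$ with $|u|_1>j$. Then $w$ is admissible for $j$ if and only if $\fr_0(u)<N-2j$.
\item[(iii)] Let $N$ be even, and let $w$ be admissible for $j$. Then $|w|_1>j$, and the $(j+1)$st letter $1$ of $w$ is in position $\tau(j,w)+1$. In particular $\tau(j,w)<N$.
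\end{itemize}
\end{lem}

\begin{proof}
A prefix with exactly $j$ ones has at most $N-j$ zeros, and a prefix with exactly $N-j$ zeros has at most $j$ ones. So (i) follows from the definition of $\tau$. In (ii), every prefix $y$ longer than $u$ satisfies $|y|_0-|y|_1=|y|-2|y|_1<N-2j$. Only the prefixes of $u$ matter, and we apply \eqref{eq:free}. In (iii), the admissibility condition for the whole word reads $N-2|w|_1<N-2j$. Thus $|w|_1>j$, and we apply (i).
\end{proof}

\section{The left-to-right insertion $\Phi$}\label{s:phi}

As in \cite{GSZ11}, and as in Fomin's approach to Schensted algorithms \cite{Fom95}, the bijection is obtained by iterating a local rule. We read the code of $\pi$ from left to right. Each entry adds one letter to a binary word and one entry to the code of a low permutation.

\subsection{The insertion rule}

The input consists of a word $w\in\{0,1\}^N$ and integers $0\le i<N/2$ and $0\le b\le N+1$. The output is a pair $(j,w')$ with $w'\in\{0,1\}^{N+1}$. We write $\overline z$ for the word obtained from $z$ by exchanging the letters $0$ and $1$.
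\begin{enumerate}
\item \emph{Cut.} Write $w=uv$ with $|u|=\min(b,N)$.
\item \emph{Slide.} Let $t=\max(0,\,i-|v|-\pr(u))$. Change the $t$ leftmost free $1$'s of $u$ into $0$'s. Call the result $u'$, and let $m=|u'|_1$.
\item \emph{Insert.} Let $z=u'1$ if $b\le N$, and $z=u'0$ if $b=N+1$.
\item \emph{Fold.} Let $(j,w')=(m,\,zv)$ if $2m\le N$, and $(j,w')=(N+1-m,\,\overline zv)$ otherwise.
\end{enumerate}

We apply the rule to the following sets. Let $\In_N(i,b)$ be the set of words $w\in\{0,1\}^N$ that are admissible for $i$ and satisfy
\[
\tau(i,w)\ge b\quad(N\text{ odd}),\qquad\qquad \tau(i,w)<b\quad(N\text{ even}).
\]
Let $\Out_N(i,b)$ be the set of pairs $(j,w')$ such that $0\le j<(N+1)/2$, the word $w'\in\{0,1\}^{N+1}$ is admissible for $j$, $\tau(j,w')=b$, and
\[
i\ge j\quad(N\text{ odd}),\qquad\qquad i<j\quad(N\text{ even}).
\]

\begin{prop}\label{prop:local}
For $N\ge1$, $0\le i<N/2$ and $0\le b\le N+1$, the insertion rule is well defined on $\In_N(i,b)$ and is a bijection from $\In_N(i,b)$ to $\Out_N(i,b)$.
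\end{prop}

\begin{proof}
\emph{Case 1: $N$ is odd.} If $b=N+1$, the first set is empty because $\tau(i,w)\le N$, and the second is empty by Lemma~\ref{lem:tau}(iii). Assume $b\le N$. We use Lemma~\ref{lem:slide} with
\[
x=1,\qquad \ell=b,\qquad s=i,\qquad d=N+1-b.
\]
Its hypothesis holds, since $2s<N<\ell+d$.

Write $w=uv$ with $|u|=b$. Then $w\in\In_N(i,b)$ if and only if $|u|_1\le i$ and $|u|_0\le N-i$. The last inequality is equivalent to $|u|_1>i-d$. So the condition is that $u\in W$, with $v$ arbitrary.

By Lemma~\ref{lem:tau}, applied to words of even length $N+1$, the set $\Out_N(i,b)$ consists of the pairs $(j,u'1v)$ such that
\[
|u'|=b,\qquad j=|u'|_1\le i,\qquad \fr_0(u')<N+1-2j.
\]
Here we have used $\fr_0(u'1)=\fr_0(u')$. Since $\fr_0(u')-\fr_1(u')=b-2j$, the last inequality is equivalent to $\fr_1(u')<d$. So the condition is that $u'\in V$, with $v$ arbitrary.

As $s-d+1=i-|v|$, step (2) is the bijection $W\to V$ of Lemma~\ref{lem:slide}. As $m\le i<N/2$, steps (3) and (4) return $(|u'|_1,u'1v)$. This settles the first case.

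\smallskip
\emph{Case 2: $N$ is even.} We use Lemma~\ref{lem:slide} with
\[
x=0,\qquad \ell=\min(b,N),\qquad s=\ell-i-1,\qquad d=N-2i.
\]
Its hypothesis holds, since $\ell+d-2s=N-\ell+2>0$.

Write $w=uv$ with $|u|=\ell$. If $w$ is admissible for $i$, then by Lemma~\ref{lem:tau}(iii) the three conditions $\tau(i,w)<b$, $\tau(i,w)<\ell$ and $|u|_1>i$ are equivalent. By Lemma~\ref{lem:tau}(ii), it follows that $w\in\In_N(i,b)$ if and only if $|u|_1>i$ and $\fr_0(u)<d$. So the condition is that $u\in V$, with $v$ arbitrary.

Again $s-d+1=i-|v|$. Step (2) increases $\fr_0$ by $t$, so this time it is the inverse bijection $V\to W$. Hence $u'$ runs exactly once through
\[
W=\{u'\in\{0,1\}^\ell:\ i<|u'|_1\le N-i\}.
\]
The integers $m$ with $i<m\le N-i$ are partitioned into the pairs $\{j,\,N+1-j\}$ with $i<j\le N/2$. These are the values of $j$ allowed in $\Out_N(i,b)$, and step (4) sends both members of a pair to $j$.

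Fix such a $j$. All words of odd length $N+1$ are admissible, and Lemma~\ref{lem:tau}(i) lists those with $\tau(j,w')=b$. With $|y|=\ell$, they are the following.
\begin{itemize}
\item If $b\le N$: the words $y1v$ with $|y|_1=j$, and the words $y0v$ with $|y|_0=N+1-j$.
\item If $b=N+1$: the words $y0$ with $|y|_1=j$, and the words $y1$ with $|y|_0=N+1-j$.
\end{itemize}
In each line, the words of the first kind are the outputs with $m=j$ and $u'=y$. The words of the second kind are the outputs with $m=N+1-j$ and $u'=\overline y$. So every element of $\Out_N(i,b)$ is obtained exactly once, and nothing else is obtained.
\end{proof}

\begin{rmk}\label{rmk:inv}
The inverse rule is as follows. Given $i$, $j$ and $w'$, compute $b=\tau(j,w')$ and write $w'=zv$ with $|z|=\min(b,N)+1$. If the last letter of $z$ is not the one prescribed by step (3), replace $z$ by $\overline z$. Delete the last letter to get $u'$. Change the $\max(0,\,i-|v|-\pr(u'))$ rightmost free $0$'s of $u'$ into $1$'s to get $u$. Then $w=uv$.
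\end{rmk}

\subsection{The bijection $\Phi_N:\M_N\to\Pa_N$}

Let $\pi\in\M_N$ have code $(c_1,\dots,c_N)$. Put $j_1=0$, and let $w^{(1)}$ be the one-letter word $1-c_1$. For $r=1,\dots,N-1$, let $(j_{r+1},w^{(r+1)})$ be the output of the insertion rule for
\[
w=w^{(r)},\qquad i=j_r,\qquad b=c_{r+1}.
\]
We define $\Phi_N(\pi)=(\sigma,w^{(N)})$, where $\sigma$ is the permutation with code $(j_1,\dots,j_N)$.

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
We use induction on $N$. We have $\Phi_1(10)=(10,1)$ and $\Phi_1(01)=(10,0)$, while $\tau(0,1)=0$ and $\tau(0,0)=1$. So the theorem holds for $N=1$. Suppose that it holds for $N$.

In terms of codes, an element of $\M_{N+1}$ is a pair $(\pi,b)$ with $\pi\in\M_N$ and $0\le b\le N+1$, where $\pi_N\ge b$ if $N$ is odd and $\pi_N<b$ if $N$ is even. By the induction hypothesis, $\Phi_N$ maps these pairs bijectively to the triples
\[
(\sigma,b,w),\qquad \sigma\in\Low_N,\quad 0\le b\le N+1,\quad w\in\In_N(\sigma_N,b).
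\]
By Proposition~\ref{prop:local}, the insertion rule maps these bijectively to the quadruples
\[
(\sigma,b,j,w'),\qquad \sigma\in\Low_N,\quad 0\le b\le N+1,\quad (j,w')\in\Out_N(\sigma_N,b).
\]
The conditions on $j$ say exactly that appending $j$ to the code of $\sigma$ gives the code of some $\sigma'\in\Low_{N+1}$. The entry $b=\tau(j,w')$ is determined by the others. Hence the quadruples are in bijection with the pairs $(\sigma',w')\in\Pa_{N+1}$. The composite is $\Phi_{N+1}$, and the last letter $b$ of the original permutation equals $\tau(\sigma'_{N+1},w')$.

Finally, suppose that the original permutation is low. Then $\sigma=\pi$ and $w=1\dots1$ by induction, and we have $2i<N$ and $2b\le N$. Thus $t=\max(0,i+b-N)=0$ and $m=b$, and the output is $(b,1\dots1)$.
\end{proof}

\begin{ex}
The permutation $\pi=43021756\in\M_7$ has code $(0,0,1,1,5,5,6)$. We start with $j_1=0$ and $w^{(1)}=1$.
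\[
\begin{array}{c|c|c|r|l|c|r|c|r}
r&i=j_r&b=c_{r+1}&u&v&t&u'&j_{r+1}&w^{(r+1)}\\ \hline
1&0&0&\emptyset&1&0&\emptyset&0&11\\
2&0&1&1&1&0&1&1&111\\
3&1&1&1&11&0&1&1&1111\\
4&1&5&1111&\emptyset&1&0111&2&10001\\
5&2&5&10001&\emptyset&1&10000&1&100001\\
6&1&6&100001&\emptyset&0&100001&2&1000011
\end{array}
\]
The word $z$ is complemented only for $r=4$. The resulting code is $(0,0,1,1,2,1,2)$, so
\[
\Phi_7(43021756)=(76053412,\ 1000011),
\]
and indeed $\tau(2,1000011)=6=\pi_7$.
\end{ex}

For odd $N$ we have $\Pa_N=\Low_N\times\{0,1\}^N$. Changing letters of the binary word therefore gives an analogue of the Foata--Strehl action that accounts for the whole power of $2$.

\begin{cor}
The group $(\mathbb Z/2\mathbb Z)^{2n-1}$ acts freely on $\M_{2n-1}$, and each orbit contains exactly one low permutation.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
We count the $\pi\in\M_N$ with $\pi_N=b$. There are $b$ values of $\pi_0$ below $b$, and for each of them $\pi_N$ is the $b$th smallest of $\pi_1,\dots,\pi_N$. For each of the other $N-b$ values it is the $(b+1)$st smallest. This gives the left-hand side of \eqref{eq:tri}.

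By Theorem~\ref{thm:phi}, it remains to count the words $w$ admissible for $j$ with $\tau(j,w)=b$. For odd $N$, Lemma~\ref{lem:tau}(i) gives $2^{N-b-1}\bigl[\binom bj+\binom b{N-j}\bigr]$, and this is also correct for $b=N$. For even $N$ and $b<N$, these words are the $y1v$ with $|y|=b$, $|y|_1=j$ and $\fr_0(y)<N-2j$. By the reflection principle there are $\binom bj-\binom b{N-j}$ choices for $y$, and there are $2^{N-b-1}$ choices for $v$. For even $N$ and $b=N$ there are no such words, and the bracket in \eqref{eq:tri} vanishes.
\end{proof}

\subsection{The bijection $\Theta$}

The map $\Phi_{2n-1}$ explains the relation $2nE_{2n-1}=2^{2n-1}G_{2n}$. To reach \eqref{eq:EG} we remove one more factor $2$. For odd $N$ and $\pi\in\M_N$, let $\pi^*$ be obtained from $\pi$ by exchanging the values $N-1$ and $N$.

\begin{lem}\label{lem:star}
We have $\pi^*\in\M_N$, and $\Phi_N(\pi^*)$ is obtained from $\Phi_N(\pi)$ by changing the last letter of the binary word.
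\end{lem}

\begin{proof}
Each of $\pi_2,\pi_4,\dots,\pi_{N-1}$ has two larger neighbours. So the two largest values occupy positions in $\{0,1,3,\dots,N\}$, and no inequality in the definition of $\M_N$ compares them. Hence $\pi^*\in\M_N$.

Let $p$ be the later of the two positions. The codes of $\pi$ and $\pi^*$ differ only in the entry $c_p$, which is $p-1$ for one of them and $p$ for the other. Hence the two computations produce the same $j_1,\dots,j_p$, and words $w^{(p)}$ that differ exactly in the last letter. For $p=1$ this follows from the definition of $w^{(1)}$, and for $p>1$ it follows from steps (1)--(4).

For $r>p$ we have $c_r\le r-2$, so the factor $v$ of $w^{(r-1)}$ is not empty. The rule uses only the length of $v$, and it copies $v$ to the end of the new word. So the two computations continue to differ only in the last letter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
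Let $N=2n-1$. Identify $\pi\in\M_N$ with the pair $(\pi_0,\rho)$, where $\rho\in\DU_N$ has its letters in the same relative order as $\pi_1\dots\pi_N$. Let $\varepsilon(\rho)=1$ if $N\ge3$ and $N$ precedes $N-1$ in $\rho$, and let $\varepsilon(\rho)=0$ otherwise.

If $\pi_0\ge N-1$, then passing from $\pi$ to $\pi^*$ changes $\pi_0$ by one and fixes $\rho$. If $\pi_0<N-1$, it fixes $\pi_0$ and changes $\varepsilon(\rho)$. So $\pi_0+\varepsilon(\rho)$ is even for exactly one member of each pair $\{\pi,\pi^*\}$. These members are the permutations
\[
(2a-2+\varepsilon(\rho),\ \rho),\qquad a\in[n],\quad \rho\in\DU_N.
\]
Define $\Theta(a,\rho)$ by applying $\Phi_N$ to this permutation and deleting the last letter of the binary word. By Theorem~\ref{thm:phi} and Lemma~\ref{lem:star}, $\Theta$ is a bijection.

Each application of the insertion rule or of its inverse (Remark~\ref{rmk:inv}) takes $O(n)$ operations, and passing between a permutation and its code takes $O(n^2)$.
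\end{proof}

\section{A Bernoulli family}\label{s:bern}

\subsection{Interpretation in strips}

A \emph{strip} of order $n$ is a family of $3n$ distinct integers $x_1,\dots,x_n$, $p_0,\dots,p_n$, $q_1,\dots,q_{n-1}$ such that
\begin{equation}\label{eq:strip}
p_0<x_1,\qquad p_n<x_n,\qquad p_i<\min(x_i,x_{i+1}),\quad \max(x_i,x_{i+1})<q_i\quad(1\le i<n).
\end{equation}
Let $\St_n$ be the set of strips with entries $1,\dots,3n$. They are the standard tableaux of a skew shape made of three adjacent diagonals. Baryshnikov and Romik \cite{BR10} enumerated such shapes, and the next proof is their transfer operator computation for our choice of end cells.

\begin{prop}\label{prop:bern}
We have $|\St_n|=(3n)!\,4^n|B_{2n}|/(2n)!$.
\end{prop}

\begin{proof}
The inequalities \eqref{eq:strip} cut out a subset of $[0,1]^{3n}$ of volume $|\St_n|/(3n)!$. This volume is $\int_0^1xF_n(x)\,dx$, where $F_1(x)=x$ and
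\[
F_{k+1}(x)=\int_0^1\min(x,y)\bigl(1-\max(x,y)\bigr)F_k(y)\,dy.
\]
Thus $F_{k+1}''=-F_k$ and $F_{k+1}(0)=F_{k+1}(1)=0$, which gives $\sum_{k\ge1}F_k(x)t^{2k-2}=\sin(tx)/\sin t$. It follows that
\[
\sum_{n\ge1}|\St_n|\frac{t^{2n}}{(3n)!}=1-t\cot t=\sum_{n\ge1}4^n|B_{2n}|\frac{t^{2n}}{(2n)!}.\qedhere
\]
\end{proof}

Let $\Ar_n$ be the set of permutations $X_1Y_1X_2\dots Y_{n-1}X_n\,U_0U_1\dots U_n$ of $[3n]$ such that $X_1<Y_1>X_2<\dots>X_n$, with no condition on the $U_i$. It has $(3n)!\,E_{2n-1}/(2n-1)!$ elements. By Proposition~\ref{prop:bern}, relation \eqref{eq:EB} is equivalent to
\begin{equation}\label{eq:SA}
4^n|\St_n|=|\Ar_n|+|\St_n|.
\end{equation}

\subsection{The folding bijection $\Gamma$}

Jin \cite{Jin15} gave a combinatorial proof of the formulas of \cite{BR10} for strips of width three, based on a decomposition of the tableaux. We obtain \eqref{eq:SA} in a single step by taking absolute values, at the price of a factor $2^n$ on both sides.

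\begin{thm}\label{thm:bern}
For every $n\ge1$ there is an explicit bijection
\[
\Gamma:\ \St_n\times\{\pm1\}^{3n}\longrightarrow(\Ar_n\sqcup\St_n)\times\{\pm1\}^n.
\]
\end{thm}

\begin{proof}
A \emph{signed strip} is a strip whose entries have absolute values $1,\dots,3n$. It is determined by the relative order of its entries and by the sign attached to each absolute value. So we may identify the domain of $\Gamma$ with the set of signed strips.

Given a signed strip, put $X_i=|x_i|$ and $s_i=\sgn x_i$ for $1\le i\le n$, and $s_0=s_{n+1}=1$. Put $z_0=p_0$, $z_n=p_n$ and, for $1\le i<n$,
\[
(Y_i,z_i)=\begin{cases}(q_i,\,p_i)&\text{if }x_i+x_{i+1}>0,\\(-p_i,\,-q_i)&\text{if }x_i+x_{i+1}<0.\end{cases}
\]
This change of variables is invertible. Let $\mu_0=X_1$, $\mu_n=X_n$, and $\mu_i=\min(X_i,X_{i+1})$ for $1\le i<n$. If $x_i+x_{i+1}>0$, then
\[
\max(x_i,x_{i+1})=\max(X_i,X_{i+1}),\qquad \min(x_i,x_{i+1})=s_is_{i+1}\mu_i.
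\]
Otherwise the same equalities hold with $-x_i$ and $-x_{i+1}$ on the left. Therefore \eqref{eq:strip} is equivalent to
\begin{equation}\label{eq:fold}
Y_i>\max(X_i,X_{i+1})\quad(1\le i<n),\qquad z_i<s_is_{i+1}\mu_i\quad(0\le i\le n).
\end{equation}
With $U_i=|z_i|$, the first group of inequalities says that $A=(X,Y,U)$ belongs to $\Ar_n$.

Fix $A\in\Ar_n$. Call an index $i\in\{0,\dots,n\}$ \emph{small} if $U_i<\mu_i$, and \emph{large} otherwise. The second group in \eqref{eq:fold} restricts the signs as follows.
\begin{itemize}
\item If $i$ is small, then $s_is_{i+1}=1$ and the sign of $z_i$ is arbitrary. We record $\eta_i=\sgn z_i$.
\item If $i$ is large, then $z_i<0$ and $s_is_{i+1}$ is arbitrary. We record $\eta_i=s_is_{i+1}$.
\end{itemize}
The vector $\eta=(\eta_0,\dots,\eta_n)$ determines all the signs. Since $s_0=s_{n+1}=1$, the only condition on $\eta$ is that the product of the $\eta_i$ over the large indices be $1$.

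If some index is large, delete from $\eta$ the entry with the least large index, and output $A\in\Ar_n$ with the remaining $n$ signs. If no index is large, then $\eta$ is unrestricted. This happens exactly when $(x,q,p)=(X,Y,U)$ is an element of $\St_n$. In that case output $A\in\Ar_n$ if $\eta_0=1$, and this element of $\St_n$ if $\eta_0=-1$, together with $(\eta_1,\dots,\eta_n)$. Every element of the target is obtained exactly once.
\end{proof}

\section{Powers of $2$ in Entringer's triangle}\label{s:arnold}

The arguments of this section use only the numerical content of Theorem~\ref{thm:main}. Following \cite{Ram17}, put $e_{n,i}=E_{n,i}$ for even $n$ and $e_{n,i}=E_{n,n+1-i}$ for odd $n$. Let $\nu$ be the $2$-adic valuation, and define
\[
m_i=\min_{n\ge i}\nu(e_{n,i}),\qquad u_k=\max\{i\ge1: m_i<k\}.
\]
Arnold \cite{Arn91} observed, without proof, that $(m_i)$ increases weakly to infinity. The sequence $(u_k)_{k\ge1}=(2,4,4,4,8,8,8,8,10,12,12,16,\dots)$ is \emph{Arnold's sequence}.

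\begin{thm}\label{thm:arnold}
For all $i,k\ge1$, with $r$ running over the positive even integers,
\[
m_i=\min\{r-1-\nu(r): r\ge i\},\qquad u_k=\max\{r: r-\nu(r)\le k\}.
\]
In particular, $(m_i)$ increases weakly to infinity.
\end{thm}

\begin{proof}
By induction from \eqref{eq:seidel}, for $N\ge3$ the entry $g_{N,j}$ is odd exactly when $j=1$ ($N$ odd) or $j\le1$ ($N$ even). So $|\Low_{2n-1}|$ is odd for all $n$, and Theorem~\ref{thm:main} gives the classical value $\nu(E_{r-1})=r-1-\nu(r)$ for even $r$.

The recurrence \eqref{eq:ent} reads
\[
e_{n,i+1}-e_{n,i}=(-1)^ne_{n-1,i}\qquad(1\le i<n).
\]
Let $I_i\subseteq\mathbb Z$ be the ideal generated by the $e_{n,i}$ with $n\ge i$. The recurrence shows that $I_{i+1}\subseteq I_i$, so $e_{n,n}\in I_i$ for all $n\ge i$. By induction on $n-i$, it also shows that $e_{n,i}$ is an integer combination of $e_{i,i},e_{i+1,i+1},\dots,e_{n,n}$. Hence $I_i$ is generated by the $e_{n,n}$ with $n\ge i$. Now $e_{1,1}=e_{2,2}=1$, $e_{n,n}=0$ for odd $n\ge3$, and $e_{r,r}=E_{r-1}$ for even $r$. This gives the formula for $m_i$, and the formula for $u_k$ follows.
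\end{proof}

The two parts of the next statement are Conjectures~2 and~3 of \cite{Ram17}. In the terminology of that paper, part (ii) says that $(u_k)$ is the $f$-transform of $(2,4,4,4)$.

\begin{cor}
\begin{itemize}
\item[(i)] For $k\ge1$, the sequence $(E_n\bmod 2^k)_{n\ge0}$ is periodic from the index $u_k$ on, and from no earlier index. Its least period is $2^k$ if $k\ne2$, and $2$ if $k=2$.
\item[(ii)] Let $D=2^a\ge4$, and let $s$ be the largest index less than $D$ with $u_s\ne u_D$. Then $u_{D+k}=u_k+u_D$ for $1\le k<s$, and $u_{D+k}=2u_D$ for $s\le k\le D$.
\end{itemize}
\end{cor}

\begin{proof}
(i) We use Stern's congruence, of which a proof is given in \cite{Sun05}:
\[
(-1)^mE_{2m}\equiv(-1)^nE_{2n}\pmod{2^k}\iff 2m\equiv2n\pmod{2^k}.
\]
It shows that $E_{2n}\equiv1\pmod4$ and $E_{2n+2^k}\equiv E_{2n}\pmod{2^k}$ for all $n\ge0$. By Theorem~\ref{thm:arnold} and the value of $\nu(E_{r-1})$, the last term of odd index that is not divisible by $2^k$ is $E_{u_k-1}$. This proves the first assertion, and shows that the least period divides $2^k$. The period is not $1$, since the terms are eventually odd and even in turn. It is therefore $2$ for $k=1$, and also for $k=2$ because $E_{2n}\equiv1\pmod4$. For $k\ge3$, a shift of the index by $2^{k-1}$ preserves the sign in Stern's congruence, so $2^{k-1}$ is not a period.

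(ii) We first check that $r-\nu(r)>D$ for every even $r>D$. If $\nu(r)\le a$, then $r-D\ge2^{\nu(r)}>\nu(r)$. If $\nu(r)>a$, then $r-\nu(r)\ge2^{\nu(r)}-\nu(r)\ge2D-a-1>D$.

Consequently $u_k\le D$ for $k\le D$, with equality if and only if $k\ge D-a$. Thus $u_D=D$ and $s=D-a-1$. The same fact for $2D$ shows that, for $1\le k\le D$, we have $u_{D+k}\le2D$, with equality if and only if $k\ge s$. Finally $\nu(D+r)=\nu(r)$ for $0<r<D$, so Theorem~\ref{thm:arnold} gives $u_{D+k}=D+u_k$ for $1\le k<s$.
\end{proof}

\section{Concluding remarks}

\subsection{List of bijections}

We have constructed the following maps.
\begin{enumerate}
\item The insertion $\Phi_N$ relates row $N$ of Entringer's triangle to row $N$ of the Genocchi triangle, and proves \eqref{eq:tri}.
\item The map $\Theta$, obtained from $\Phi_{2n-1}$, proves \eqref{eq:EG}.
\item The folding $\Gamma$ proves \eqref{eq:EB} in the form \eqref{eq:SA}.
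\end{enumerate}
By composing with the bijections of \cite{GSZ11}, one may replace down-up permutations in Theorem~\ref{thm:main} by any of the twelve Entringer families listed there, binary increasing trees among them.

\subsection{Illustration for $N=3$}

The only low permutation of order $3$ is $\sigma=3201$. The eight elements of $\M_3$ correspond to the eight binary words of length $3$ as follows.
\[
\begin{array}{c|cc|cc|cc|cc}
\pi&3201&2301&1302&1203&0312&0213&2103&3102\\ \hline
\text{code}&001&101&102&103&112&113&003&002\\
w&111&110&101&100&011&010&001&000\\
\tau(1,w)&1&1&2&3&2&3&3&2
\end{array}
\]
The last row reproduces the last letter of $\pi$. The columns are grouped into the pairs $\{\pi,\pi^*\}$ of Lemma~\ref{lem:star}.

\subsection{An open problem}

For every integer $a\ge2$, the number $a(a^{2n}-1)|B_{2n}|$ is an integer, and for $a=2$ it is $G_{2n}$. The bijections above rest on a reflection, which is special to $a=2$. Is there, for $a\ge3$, a subtraction-free triangle in the manner of Seidel that computes these integers, together with an analogue of Theorem~\ref{thm:phi}?

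\end{document}
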